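\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Claim}[Th]{Claim}
\newtheorem*{Main}{Main Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\def\Z{\mathbf Z}
\def\Q{\mathbf Q}
\def\C{\mathbf C}
\def\id{\mathrm{id}}
\def\s{\sigma}
\def\eps{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A criterion for completeness]
{Free nilpotent groups of arbitrary rank: a criterion for completeness of the automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
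\subjclass[2020]{20F28 (20F18, 17B01, 20J06)}

\begin{abstract}
Let $N$ be a free nilpotent group of class $c\ge 2$ and rank $n\ge 2$. The group $\Aut(N)$ is known to be complete when $n$ is infinite (Tolstykh) and when $c=2$, $n\ne3$ (Dyer and Formanek). We prove that $\Aut(N)$ is complete if and only if $c\le n$ and $(n,c)\ne(3,2)$. We also prove that the outer automorphism group of $\Aut(N)$ is finite if and only if $c\le 2n+1$ and $(n,c)\ne(2,5)$.
\end{abstract}

\maketitle

\section*{Introduction}

A group is \emph{complete} if its centre is trivial and it has no outer automorphisms. Interest in the completeness of the automorphism groups of relatively free groups goes back to Baumslag's conjectures on automorphism towers. For non-abelian free groups, completeness of the automorphism group was established by Dyer and Formanek \cite{DFo} in finite rank and by Tolstykh \cite{To:Towers} in infinite rank.

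Write $F_{n,c}$ for the free nilpotent group of rank $n\ge2$ and class $c\ge2$. Dyer and Formanek \cite{DFo2} proved that for finite $n$ the group $\Aut(F_{n,2})$ is complete exactly when $n\ne3$. Tolstykh proved that $\Aut(F_{n,c})$ is complete for infinite $n$, first for $c=2$ in \cite{To:Camb} and then for every $c$ in \cite{To:Main}.

Less is known when $n$ is finite and $c\ge3$. Formanek \cite{Fo} showed that $\Aut(F_{n,c})$ has non-trivial centre exactly when $c\equiv1\pmod{2n}$. Kassabov \cite{Kass} studied the automorphism tower of $F_{n,c}$ by embedding its terms in Lie groups. For $c$ small in comparison with $n$ he obtained the bound three for its height, whereas completeness of $\Aut(F_{n,c})$ means height two. To our knowledge, completeness has not been proved for any finite $n$ and any $c\ge3$; see also the account in \cite{To:Out}.

In this paper we replace the hypothesis of infinite rank in the main theorem of \cite{To:Main} by a necessary and sufficient condition. We also find the point at which the outer automorphism group of $\Aut(F_{n,c})$ becomes infinite.

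\begin{Main}
Let $N$ be a free nilpotent group of class $c\ge2$ and of finite or infinite rank $n\ge2$.

{\em (i)} The group $\Aut(N)$ is complete if and only if $c\le n$ and $(n,c)\ne(3,2)$. In all other cases it has an outer automorphism.

{\em (ii)} The group $\Out(\Aut(N))$ is finite if and only if $c\le2n+1$ and $(n,c)\ne(2,5)$.

{\em (iii)} If $n\ge3$ is finite, $c\le 2n+1$ and $(n,c)\ne(3,2)$, then
\[
\Out(\Aut(N))\cong H^1\bigl(\GL_n(\Z),\Hom(N/N',\gamma_c(N))\bigr).
\]
This finite abelian group is a $2$-group when $c\le2n$.
\end{Main}

The case of infinite rank is quoted from \cite{To:Main}, and the existence of an outer automorphism for $(n,c)=(3,2)$ from \cite{DFo2}. We follow the plan of \cite{To:Main} in making an automorphism of $\Aut(N)$ trivial first on $\Inn(N)$ and then on the IA-automorphisms. The tools of that paper, such as permutations of a basis with infinite orbits, are not available in finite rank. We use instead the Lie algebra of derivations of a free Lie algebra, as Kassabov does, together with computations modulo primes. The threshold $c=n$ comes from the prime $2$.

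Let us fix some terminology from representation theory; the standard facts that we use can be found in \cite{FH}. A \emph{module of degree $k$} is a finite-dimensional rational representation of $\GL_n(\Q)$ in which each scalar matrix $t$ acts as multiplication by $t^k$. Such modules are completely reducible. The irreducible module of highest weight $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ is denoted by $V_\lambda$. The following observation is responsible for the number $2n$ in the Main Theorem.

\begin{Prop}\label{Degrees}
The modules $V_\lambda$ are absolutely irreducible under $\GL_n(\Z)$. A $\GL_n(\Z)$-homomorphism from a module of degree $j$ to a module of degree $k$ is zero if $j\not\equiv k\pmod{2n}$, and is a $\GL_n(\Q)$-homomorphism if $j=k$.
\end{Prop}

\begin{proof}
The Zariski closure of $\GL_n(\Z)$ in $\GL_n(\C)$ is the group of matrices of determinant $\pm1$. It contains a scalar matrix of order $2n$, and together with the scalar matrices it generates $\GL_n(\C)$.
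\end{proof}

In Section~\ref{S:Conj} we show that $\Inn(N)$ is characteristic in $\Aut(N)$ for $c\le2n+1$. Section~\ref{S:Trace} contains the facts about derivations that are needed in Section~\ref{S:IA}, where the problem is reduced to a first cohomology group of $\GL_n(\Z)$. That group is studied in Section~\ref{S:H1}. In Section~\ref{S:Inf} we construct outer automorphisms of infinite order for $c\ge2n+2$, and in Section~\ref{S:End} we deduce the Main Theorem.

\section{Fixing the conjugations}\label{S:Conj}

Until Section~\ref{S:End}, the rank $n\ge2$ is finite, $c\ge 2$ and $N=F_{n,c}$. We write $N_k=\gamma_k(N)$ for the terms of the lower central series and $\tau_a$ for the conjugation $b\mapsto aba^{-1}$. Put
\[
\Gamma=\Aut(N),\qquad K=\Inn(N),\qquad V=N/N_2,\qquad G=\GL(V)=\GL_n(\Z).
\]
A basis of $N$ and its image in $V$ are both denoted by $x_1,\dots,x_n$. Let $I_k$ be the kernel of $\Gamma\to\Aut(N/N_{k+1})$. Thus $I=I_1$ is the group of IA-automorphisms and $I_c=1$.

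Let $T=\bigoplus T_k$ be the tensor ring of $V$, and let $L=\bigoplus L_k\subseteq T$ be the free Lie ring on $V$. The adjoint action of $L$ on itself extends to an action of $T$, which we write with a dot:
\[
v_1\cdots v_k\cdot f=[v_1,[v_2,\dots[v_k,f]\dots]]\qquad(v_i\in V,\ f\in L).
\]
We identify $D_k=\Hom(V,L_{k+1})$ with the group of derivations of $L$ of degree $k$; these derivations also act on $T$. The derivation taking $x_i$ to $f$ and the other generators to $0$ is written $f\partial_i$. For an abelian group $A$ we put $A^\Q=A\otimes\Q$. Note that $D_k^\Q$ is a module of degree $k$.

The following facts are standard; see \cite[Chapter 5]{MKS} and \cite{Andrea}.

\begin{Prop}\label{Basic}
{\em (i)} $N_k/N_{k+1}\cong L_k$ for $k\le c$, and $N_c$ is the centre of $N$. The abelian group $L_k$ is a direct summand of $T_k$.

{\em (ii)} The homomorphisms $\Gamma\to\Aut(N/N_{k+1})$ are surjective.

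{\em (iii)} For $1\le k\le c-1$, assigning to $\s\in I_k$ the map $a\mapsto\s(a)a^{-1}$ gives an isomorphism $I_k/I_{k+1}\cong D_k$. It takes the conjugation action of $\Gamma$ to the natural action of $G$, and it takes $\tau_a$, where $a\in N_k$, to $\ad a$. Moreover $[I_i,I_j]\le I_{i+j}$, and for $i+j\le c-1$ the group commutator induces the bracket of derivations.

{\em (iv)} $I_{c-1}$ is both the centre of $I$ and the centralizer of $K$ in $\Gamma$.
\end{Prop}

From now on we put
\[
M=I_{c-1}=D_{c-1}=\Hom(V,L_c),
\]
and we use additive notation when $M$ is regarded as a $G$-module.

\begin{Lem}\label{Ad}
{\em (i)} The map $\ad:L_k\to D_k$ is injective and has torsion-free cokernel. Consequently $K\cap I_k=\{\tau_a:a\in N_k\}$ for $k\le c$.

{\em (ii)} $D_1^\Q=\ad V^\Q\oplus W$, where $W=0$ if $n=2$, and $W$ is irreducible of dimension greater than $n$ if $n\ge3$.
\end{Lem}

\begin{proof}
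(i) Let $p$ be a prime, $a\in L_k$ and $\ad a\in pD_k$. Then $a$ is central modulo $pT$. The centre of the free associative algebra $T/pT$ consists of scalars, so $a\in pT_k\cap L_k=pL_k$. This proves the first assertion. By injectivity, if $a\in N_j\setminus N_{j+1}$ with $j<c$, then $\tau_a\in I_j\setminus I_{j+1}$. This proves the second.

(ii) Apply Pieri's rule to $V^*\otimes\Lambda^2V$. The dimension of $W$ is $n(n+1)(n-2)/2$.
\end{proof}

\begin{Lem}\label{IAchar}
The subgroups $I_k$ are characteristic in $\Gamma$.
\end{Lem}

\begin{proof}
Let $H$ be a nilpotent normal subgroup of $\Gamma$. By Fitting's theorem $HI$ is nilpotent. Its image in $G$ lies in $\{\pm1\}$, because $G$ has Zariski dense image in the simple group $\mathrm{PGL}_n(\C)$. The matrix $-1$ inverts the non-trivial free abelian group $I/I_2\cong D_1$, and so it cannot come from an element of the nilpotent group $HI$. Therefore $I$ is the largest nilpotent normal subgroup of $\Gamma$. Hence $I$ and its centre $M$ are characteristic. Since $\Gamma/M\cong\Aut(N/N_c)$, induction on $c$ finishes the proof.
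\end{proof}

\begin{Th}\label{InnChar}
Let $c\le2n+1$. Then $K$ is characteristic in $\Gamma$, and every automorphism of $\Gamma$ is the product of an inner automorphism and an automorphism that fixes $K$ pointwise.
\end{Th}

\begin{proof}
Let $\Delta\in\Aut(\Gamma)$. It induces automorphisms $\alpha$ of $G=\Gamma/I$ and $\beta$ of $D_1=I/I_2$, and $\beta(g\delta)=\alpha(g)\beta(\delta)$ for $g\in G$, $\delta\in D_1$. So $\beta$ permutes the irreducible $G$-submodules of $D_1^\Q$. By Lemma~\ref{Ad} it preserves $\ad V^\Q\cap D_1=\ad V$. Thus there is $g_0\in G$ with $\beta(\ad v)=\ad(g_0v)$ for all $v\in V$, and then $\alpha(g)=g_0gg_0^{-1}$. Composing $\Delta$ with an inner automorphism, we may assume that $\alpha=\id$.

The normal subgroup $H=\Delta(K)$ lies in $KI_2$, and $H/H'\cong K/K'\cong V$ as $\Gamma$-modules. Suppose that $H\le KI_k$, where $2\le k\le c-1$. By Lemma~\ref{Ad},
\[
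KI_k/KI_{k+1}\cong D_k/\ad L_k
\]
is torsion-free abelian. The inclusion of $H$ in $KI_k$ therefore induces a $G$-homomorphism $V\to D_k/\ad L_k$. As $1<k\le2n$, it is zero by Proposition~\ref{Degrees}, and $H\le KI_{k+1}$. By induction $H\le K$. Since $\Delta$ was arbitrary, $K$ is characteristic.

By Proposition~\ref{Basic}\,(ii), every automorphism of $K\cong N/N_c$ is induced by conjugation in $\Gamma$. This gives the last assertion.
\end{proof}

We shall see in Section~\ref{S:Inf} that $K$ is not characteristic when $c=2n+2$.

Let $z:\Gamma\to M$ be a cocycle, that is, $z(\s\rho)=z(\s)+\s z(\rho)$. Then
\[
\Delta_z(\s)=z(\s)\,\s
\]
defines an endomorphism of $\Gamma$. Every endomorphism $\Delta$ with $\Delta(\s)\s^{-1}\in M$ for all $\s$ arises in this way. If $z$ and $z'$ vanish on $M$, then $\Delta_z\Delta_{z'}=\Delta_{z+z'}$, so that $\Delta_z$ is an automorphism. Since $I$ acts trivially on $M$, the restriction of any cocycle to $I$ is a $\Gamma$-equivariant homomorphism. The cocycles that vanish on $I$ are the cocycles of $G$.

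\begin{Prop}\label{Exact}
{\em (i)} For every $c\ge 2$, the map $z\mapsto\Delta_z$ induces an embedding of $H^1(G,M)$ in $\Out(\Gamma)$.

{\em (ii)} An automorphism of $\Gamma$ that fixes $K$ pointwise has the form $\Delta_z$. If $c\le2n+1$, then restriction of such automorphisms to $M$ gives an exact sequence
\begin{equation}\label{eq:exact}
1\to H^1(G,M)\to\Out(\Gamma)\to\Aut_G(M).
\end{equation}
\end{Prop}

\begin{proof}
(i) Conjugation by $\rho\in M$ is $\Delta_z$ for the coboundary $z(g)=\rho-g\rho$. Conversely, let $z$ be a cocycle of $G$ and suppose that $\Delta_z$ is conjugation by $\rho\in\Gamma$. Since $\Delta_z$ fixes $K$ pointwise, $\rho\in M$ by Proposition~\ref{Basic}\,(iv).

(ii) If $\Delta$ fixes $K$ pointwise, then $\Delta(\s)$ and $\s$ act on $K$ in the same way. Hence $\Delta(\s)\s^{-1}\in M$ and $\Delta=\Delta_z$. In particular $\Delta|_M$ commutes with $G$.

Let $c\le 2n+1$. By Theorem~\ref{InnChar}, $\Out(\Gamma)$ is the quotient of the group of these automorphisms by the group of conjugations by elements of $M$. So the last map in \eqref{eq:exact} is well defined, and its kernel contains $H^1(G,M)$. Conversely, let $\Delta_z|_M=\id$, so that $z$ vanishes on $I_{c-1}$. If $z$ vanishes on $I_{k+1}$, where $1\le k\le c-2$, then it induces a $G$-homomorphism $D_k\to D_{c-1}$. This is zero because $0<c-1-k<2n$. By descending induction $z$ vanishes on $I$.
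\end{proof}

\section{Derivations of trace zero}\label{S:Trace}

In this section the coefficients are rational, and we omit the superscript $\Q$.

Every $f\in T$ without constant term can be written uniquely as $f=\sum_i(d_if)x_i$. Let $t\mapsto\overline t$ be the projection of $T$ onto the symmetric algebra $S(V)$. Morita's trace \cite{Mo} is the map
\[
\tr:D_k\to S^kV,\qquad\tr\delta=\sum_i\overline{d_i(\delta x_i)}\qquad(k\ge1).
\]
It is $\GL(V)$-equivariant, since it is obtained by contracting $V^*$ with the last factor of $V^{\otimes(k+1)}$. Let $\iota:S^kV\to D_k$ be the equivariant linear map given by $\iota(v^k)(w)=v^k\cdot w$ for $v,w\in V$. Finally, put
\[
C_k=\sum_{i+j=k,\ i,j\ge1}[D_i,D_j].
\]

\begin{Lem}\label{Trace}
{\em (i)} The trace vanishes on $C_k$. If $t\in T_k$ does not involve $x_i$, then $\tr((t\cdot x_i)\partial_i)=\overline t$.

{\em (ii)} $\tr\circ\,\iota=(n-1)\,\id$, and the image of $\iota$ is the only submodule of $D_k$ isomorphic to $S^kV$.
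\end{Lem}

\begin{proof}
(i) For a derivation $\delta$ of positive degree,
\[
d_j(\delta f)=\delta(d_jf)+\sum_i(d_if)\,d_j(\delta x_i),
\]
and the first term on the right vanishes in $S(V)$. Hence the matrices $A(\delta)=(\overline{d_j(\delta x_i)})_{i,j}$ satisfy $A([\delta,\eps])=A(\eps)A(\delta)-A(\delta)A(\eps)$. Their entries commute, so $\tr[\delta,\eps]=0$. For the second assertion, note that $t\cdot x_i-tx_i$ is a combination of words that do not end in $x_i$.

(ii) The derivations of weight $(k,0,\dots,0)$ are spanned by the $\delta_i=(x_1^k\cdot x_i)\partial_i$ with $i\ge2$. We have $\iota(x_1^k)=\sum\delta_i$, and this has trace $(n-1)x_1^k$. Any copy of $S^kV$ is generated by a vector of weight $(k,0,\dots,0)$ that is fixed by the permutations of $x_2,\dots,x_n$. Such a vector is a multiple of $\sum\delta_i$.
\end{proof}

For $k<n(n-1)$ the next result is due to Kassabov \cite[Theorem 1.4.11]{Kass}, and the first step below is taken from his proof. An integral version in a smaller range is given in \cite{MSS}. We also need the case $n=3$, $k=6$, and we include a full proof.

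\begin{Prop}\label{Commutators}
If $n\ge3$ and $2\le k\le2n$, then $C_k$ is the kernel of $\tr:D_k\to S^kV$.
\end{Prop}

\begin{proof}
Let $\pi:D_k\to V_\lambda$ be an equivariant surjection that vanishes on $C_k$. By Lemma~\ref{Trace} and complete reducibility, it suffices to show that $\lambda=(k,0,\dots,0)$.

Put $y=x_n$ and $d=\lambda_n$. Let $U$ be the span of $x_1,\dots,x_{n-1}$, and let $L(U)\subseteq T(U)$ be the free Lie algebra and the tensor algebra on $U$. We call the last coordinate of a weight the \emph{$y$-weight}. The least $y$-weight in $V_\lambda$ is $d$. The subspace $E$ of $y$-weight $d$ is the irreducible $\GL(U)$-module of highest weight $(\lambda_1,\dots,\lambda_{n-1})$.

The elements of $D_k$ of negative $y$-weight are sums of derivations $[x_i,h]\partial_n$, where $i<n$ and $h\in L(U)$ has degree $k$. For $j\ne i,n$ we have
\[
[x_i,h]\partial_n=\bigl[h\partial_j,\,[x_i,x_j]\partial_n\bigr]\in C_k.
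\]
Hence $d\ge0$. Since $nd\le k\le2n$, either $d\le1$ or $\lambda=(2,\dots,2)$.

Let $f\in L_{k+1}$ have degree $d$ in $y$, and let $i<n$. The derivation $f\partial_n$ has $y$-weight $d-1$, so $\pi(f\partial_n)=0$. The kernel of $\pi$ is stable under brackets with $D_0=\mathfrak{gl}_n$. Taking the bracket with $y\partial_i$, we obtain
\begin{equation}\label{eq:move}
\pi(f\partial_i)=\pi\bigl(((y\partial_i)f)\,\partial_n\bigr).
\end{equation}
It follows that $E$ is spanned by the elements $\pi(g\partial_n)$, where $g$ has degree $r=d+1$ in $y$. Such a $g$ is a combination of left-normed brackets $[t_1\cdot y,\dots,t_r\cdot y]$ with $t_i\in T(U)$. We therefore have a surjective $\GL(U)$-homomorphism
\[
\Phi:T(U)^{\otimes r}\to E,\qquad
\Phi(t_1\otimes\dots\otimes t_r)=\pi\bigl([t_1\cdot y,\dots,t_r\cdot y]\,\partial_n\bigr).
\]
The formula applies in total degree $k-d$, and we define $\Phi$ to be zero in all other degrees.

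Let $\delta$ be a derivation of $L(U)$ of positive degree, extended to $L$ by $\delta y=0$. Then $[\delta,g\partial_n]=(\delta g)\partial_n$ for all $g\in L$. Letting $\delta$ act on $T(U)^{\otimes r}$ as a derivation, we get
\begin{equation}\label{eq:der}
\Phi(\delta t)=0\qquad(t\in T(U)^{\otimes r}).
\end{equation}

\begin{Claim}
$\Phi$ factors through the polynomial ring $R=S(U)^{\otimes r}$.
\end{Claim}

\begin{proof}
Let $s$ be the operator on $T(U)^{\otimes r}$ that symmetrizes the words in each factor. It factors through $R$, so it is enough to prove that $\Phi=\Phi s$.

Let $\eps$ be an endomorphism of $L(U)$ and let $\eps_0$ be its linear part. We first show that $\Phi\eps=\Phi\eps_0$. Both sides depend polynomially on the coefficients of $\eps$ in degrees at most $k$, so we may assume that $\eps_0$ is invertible. Modulo terms of degree greater than $k$, we then have $\eps\eps_0^{-1}=\exp\delta$, where $\delta$ is a sum of derivations of positive degree. Now \eqref{eq:der} applies.

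Consider a tensor
\[
t=\ell_1^{a_1}\otimes\dots\otimes\ell_r^{a_r}\qquad(\ell_i\in L(U))
\]
in which there are at most $n-1$ distinct elements among the $\ell_i$. We can write $t=\eps t_0$, where $t_0$ is a tensor product of powers of generators. Then $st=\eps_0t_0$, and so $\Phi(t)=\Phi(st)$.

By the Poincar\'e--Birkhoff--Witt theorem, $T(U)=\bigoplus_{a\ge0}P_a$, where the graded subspace $P_a$ is spanned by the $a$-th powers of elements of $L(U)$. This proves the Claim when $r\le n-1$.

In the only remaining case $n=r=3$ and $k-d=4$. Let $t\in P_{a_1}\otimes P_{a_2}\otimes P_{a_3}$ be non-zero of degree $4$; then $a_1+a_2+a_3\le4$. If some $a_i$ is zero, the preceding argument applies. If $a_1+a_2+a_3=4$, then $st=t$. Otherwise $t\in L(U)^{\otimes3}$. This space is spanned by the alternating tensors and the tensors $\ell_1\otimes\ell_2\otimes\ell_3$ with two equal factors. The latter have been dealt with. If $t$ is alternating, then so is $st$, and $\Phi(t)=\Phi(st)=0$ by the Jacobi identity.
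\end{proof}

We now regard $\Phi$ as a map on $R$. If $d=0$, then $E$ is a quotient of $S^kU$, and $\lambda=(k,0,\dots,0)$. It remains to exclude $d=1$ and $d=2$.

For $v\in U$ let $v^{(i)}\in R$ be the copy of $v$ in the $i$-th factor. For $g=[t_1\cdot y,\dots,t_r\cdot y]$ we have
\[
\bigl[(v^2\cdot y)\partial_n,\,g\partial_n\bigr]=
\Bigl(\sum_{i=1}^r[t_1\cdot y,\dots,t_iv^2\cdot y,\dots,t_r\cdot y]-v^2\cdot g\Bigr)\partial_n.
\]
As $r\ge2$, both derivations on the left have positive degree. In $R$, the right-hand side corresponds to multiplying $t_1\otimes\dots\otimes t_r$ by $\sum_i(v^{(i)})^2-(\sum_iv^{(i)})^2$. Therefore $\Phi$ vanishes on the ideal $J$ of $R$ generated by the elements
\begin{equation}\label{eq:J}
\sum_{i<j}v^{(i)}v^{(j)}\qquad(v\in U).
\end{equation}

Suppose that $d=1$, so $r=2$. Modulo $J$, the product $u_1\cdots u_a\otimes w_1\cdots w_b$ of elements of $U$ is symmetric in the $u_i$ and in the $w_j$, and changes sign when some $u_i$ is exchanged with some $w_j$. All transpositions in a symmetric group are conjugate, so the product lies in $J$ if $a,b\ge1$ and $a+b\ge3$. The highest weight of $E$ has $n-1\ge2$ non-zero entries, so $\Phi$ also vanishes on $S(U)\otimes1$ and $1\otimes S(U)$. Hence $E\cong\Lambda^2U$. This forces $n=k=3$, and $E$ is spanned by $\Phi(x_2\otimes x_1)$. Now
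\begin{align*}
\bigl[(x_2\cdot y)\partial_1,\,(x_1^2\cdot y)\partial_3\bigr]
&=\bigl(2[x_2\cdot y,x_1\cdot y]+[x_1x_2\cdot y,y]\bigr)\partial_3-(x_2x_1^2\cdot y)\partial_1,\\
(y\partial_1)(x_2x_1^2\cdot y)&=[x_2\cdot y,x_1\cdot y]+[y,x_2x_1\cdot y].
\end{align*}
Applying $\pi$ to the first equality and using \eqref{eq:move}, we find
\[
0=\Phi(x_2\otimes x_1)+\Phi(x_1x_2\otimes1)-\Phi(1\otimes x_2x_1)=\Phi(x_2\otimes x_1),
\]
a contradiction.

Suppose that $d=2$, so $r=3$ and $E=(\det U)^{\otimes2}$. Then $\Phi$ is non-zero on the $\SL(U)$-invariants of degree $2(n-1)$ in $R$. By the first fundamental theorem of invariant theory, these are spanned by the products of two minors of order $n-1$ of the $(n-1)\times3$ matrix $(x_i^{(j)})$. For $n\ge5$ there are no such minors. For $n=4$ the only product is the square of the determinant. It is unchanged when the first two factors of $R$ are exchanged, whereas $\Phi$ changes sign, so $\Phi$ vanishes on it.

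For $n=3$ put $m_{ij}=x_1^{(i)}x_2^{(j)}-x_2^{(i)}x_1^{(j)}$. Let $\xi_i=\alpha x_1^{(i)}+\beta x_2^{(i)}$ with $\alpha,\beta\in R$. Polarization of \eqref{eq:J} shows that $\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3\in J$. The choice $\xi_i=m_{i1}$ gives $m_{21}m_{31}\in J$, and the choice $\xi_i=m_{i1}+m_{i2}$ gives $m_{12}^2\in J$. By symmetry every product of two minors lies in $J$, which is again a contradiction.
\end{proof}

\section{Fixing the IA-automorphisms}\label{S:IA}

The results of Section~\ref{S:Trace} determine the action on $M$ of an automorphism fixing $K$, up to one sign. The sign is then determined by the fact that $M$ is a lattice.

\begin{Prop}\label{FixM}
Let $n\ge3$, $c\le2n+1$ and $(n,c)\ne(3,2)$. If $\Delta\in\Aut(\Gamma)$ fixes $K$ pointwise, then it fixes $M$ pointwise.
\end{Prop}

\begin{proof}
Put $k=c-1$, and let $\beta$ be the automorphism of $M^\Q=D_k^\Q$ induced by $\Delta$. By Propositions~\ref{Exact} and~\ref{Degrees}, $\beta$ commutes with $\GL_n(\Q)$. Also $\det\beta=\pm1$, because $\beta M=M$. By Lemma~\ref{Trace},
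\[
e=\frac1{n-1}\,\iota\circ\tr
\]
is an equivariant projection onto the only copy of $S^kV^\Q$ in $M^\Q$.

Let $k\ge2$. We have $\Delta=\Delta_z$, and $z|_I$ is a homomorphism to an abelian group. So $\Delta$ fixes $[I,I]$ pointwise. By Propositions~\ref{Basic}\,(iii) and~\ref{Commutators}, $\beta$ is the identity on $\ker e$. On the image of $e$ it is a rational scalar, which must be $\pm1$. Thus $\beta=1$ or $\beta=1-2e$.

Let $k=1$. Then $\beta$ is the identity on $\ad V^\Q$, which is the image of $e$. On the irreducible module $\ker e=W$ it is $\pm1$. Thus $\beta=1$ or $\beta=2e-1$.

In both cases $\beta\ne1$ would imply $2eM\subseteq M$. Take $\delta=(x_1^{k-1}x_2\cdot x_n)\partial_n\in M$. Its trace is $x_1^{k-1}x_2$, so
\[
(2e\delta)(x_n)=\frac2{k(n-1)}\sum_{a=0}^{k-1}x_1^ax_2x_1^{k-1-a}\cdot x_n.
\]
The coefficient of the word $x_1^{k-1}x_2x_n$ in this element is $2/(k(n-1))$. Our hypotheses give $k(n-1)\ge3$, so this is not an integer. Hence $\beta=1$.
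\end{proof}

The exact sequence \eqref{eq:exact} now gives the following.

\begin{Cor}\label{OutH1}
If $n\ge3$, $c\le2n+1$ and $(n,c)\ne(3,2)$, then $\Out(\Gamma)\cong H^1(G,M)$.
\end{Cor}

\section{Automorphisms that fix every IA-automorphism}\label{S:H1}

Since $G$ is finitely generated, $H^1(G,M)$ is a finitely generated abelian group and $H^1(G,M)^\Q=H^1(G,M^\Q)$. For a prime $p$, the exact sequence $0\to M\xrightarrow{p}M\to M/pM\to0$ gives
\begin{equation}\label{eq:torsion}
\{h\in H^1(G,M):ph=0\}\cong\operatorname{coker}\bigl(M^G\to(M/pM)^G\bigr).
\end{equation}
We shall use two published theorems.

\begin{Th}[{\cite{Ra}, \cite[\S16]{BMS}}]\label{Vanishing}
If $n\ge3$ and $E$ is a finite-dimensional rational representation of $\SL_n(\Q)$, then $H^1(\SL_n(\Z),E)=0$.
\end{Th}

\begin{Th}[{Klyachko \cite{Kl}; see also \cite[Chapter 8]{Re}}]\label{Klyachko}
Let $\mu$ be a partition of $m\ge3$ with at most $n$ parts, different from $(m)$, $(1^m)$, $(2,2)$ and $(2,2,2)$. Then $V_\mu$ occurs in $L_m^\Q$.
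\end{Th}

\begin{Lem}\label{FiniteH1}
The group $H^1(G,M)$ is finite if $n\ge3$, and also if $n=2$ and $c\le4$. It is infinite if $(n,c)=(2,5)$.
\end{Lem}

\begin{proof}
For $n\ge3$ this follows from Theorem~\ref{Vanishing}, since restriction to a subgroup of finite index is injective in rational cohomology. Let $n=2$. If $c$ is even, the central element $-1$ of $G$ acts on $M^\Q$ as $-1$, and so $H^1(G,M^\Q)=0$.

For $c=3,5$ we use the decomposition $G=H_1*_{H_0}H_2$. Here $H_0$ is generated by $-1$ and the transposition of $x_1$ and $x_2$, while $H_1$ and $H_2$ are dihedral groups of orders $8$ and $12$ acting absolutely irreducibly on $V^\Q$. For any $\Q G$-module $E$, the Mayer--Vietoris sequence gives
\[
H^1(G,E)\cong E^{H_0}/(E^{H_1}+E^{H_2}).
\]

If $c=3$, then $L_3^\Q=V_{(2,1)}$ and $M^\Q\cong V_{(1,1)}\oplus V_{(2,0)}$. The first summand has no non-zero $H_0$-invariants. In the second, the invariants of $H_0$ form a plane, and those of $H_1$ and $H_2$ form two distinct lines. Hence $H^1(G,M^\Q)=0$.

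If $c=5$, then $M^\Q$ has the direct summand $E=\ad L_4^\Q\cong V_{(3,1)}$. As a $G$-module, $E$ is the space of $2\times2$ matrices of trace zero under conjugation. So $\dim E^{H_0}=1$ and $E^{H_1}=E^{H_2}=0$, whence $H^1(G,E)\ne0$.
\end{proof}

\begin{Prop}\label{NoInvariants}
Let $p$ be a prime. Then $(M/pM)^G=0$ if $c\le n$, and also if $c\le2n$ and $p$ is odd.
\end{Prop}

\begin{proof}
An element of $(M/pM)^G$ is a $G$-homomorphism $f:V\to L_c/pL_c\subseteq T_c/pT_c$. It is determined by $u=f(x_1)$, which we write as a combination of words. We must show that $u=0$.

Let $j\ne1$ and $i\ne j$. The transvection $x_j\mapsto x_j+x_i$ fixes $x_1$, and therefore fixes $u$. Let $u_0$ be the part of $u$ that does not involve $x_i$. Comparison of the terms of degree one in $x_i$ gives $(x_i\partial_j)u_0=0$. The derivation $x_i\partial_j$ takes a word without $x_i$ to a sum of distinct words, one for each occurrence of $x_j$, and each of these determines the original word. So $u_0$ does not involve $x_j$. In other words, a word of $u$ that contains $x_j$ also contains $x_i$. The word $x_1^c$ does not occur in a Lie element. We conclude that \emph{every word of $u$ contains all $n$ letters}. In particular $u=0$ if $c<n$.

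Let $c=n$. Then $u$ is multilinear, and its invariance under $x_j\mapsto x_j+x_1$ gives $(x_1\partial_j)u=0$ for $j\ne1$. Hence two words that differ by the transposition of $x_1$ and $x_j$ have opposite coefficients. These transpositions generate the symmetric group, so $u$ is a multiple of $\sum_\pi\operatorname{sgn}(\pi)x_{\pi(1)}\cdots x_{\pi(n)}$. Thus $u$ is fixed by $\SL_n(\Z)$. The vectors $x_1$, $x_2$ and $x_1+x_2$ lie in one orbit of this group, so $u=f(x_1+x_2)=2u$ and $u=0$.

Now let $p$ be odd and $c\le2n$. The diagonal matrices in $G$ show that each word of $u$ has odd degree in $x_1$ and even degree in every other letter. So it contains $x_1$ once and every other letter twice. Invariance under $x_2\mapsto x_2+x_1$ then gives $(x_1\partial_2)u=0$. Once the positions of $x_3,\dots,x_n$ are fixed, there are three possible words, and their coefficients satisfy
\[
a_1+a_2=a_1+a_3=a_2+a_3=0.
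\]
As $p$ is odd, they all vanish.
\end{proof}

The bound $c\le n$ cannot be relaxed for $p=2$.

\begin{Prop}\label{OrderTwo}
If $c>n$, then $H^1(G,M)$ has an element of order two.
\end{Prop}

\begin{proof}
By \eqref{eq:torsion}, we need an element of $(M/2M)^G$ that does not lift to $M^G$. Put $k=c-1$ and define $\theta\in(M/2M)^G$ by
\[
\theta(v)=\sum_{w\in V/2V}w^k\cdot v=\sum_{j=0}^k\binom kj\sum_{w\in V/2V}w^jvw^{k-j}.
\]
A word of length $k$ with $m$ distinct letters has coefficient $2^{n-m}$ in $\sum_ww^k$. Modulo $2$, this sum is therefore the sum of all words of length $k$ that contain every letter.

Let $P\subseteq\{0,1,\dots,k\}$ satisfy $2\le|P|\le c-n+1$. Choose a word of length $c$, with positions numbered from $0$ to $k$, that contains every letter and has $x_1$ exactly in the positions from $P$. It still contains every letter after one occurrence of $x_1$ is deleted. Hence its coefficient in $\theta(x_1)$ is
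\begin{equation}\label{eq:coef}
\sum_{j\in P}\binom kj\pmod2.
\end{equation}

Suppose that $c$ is not a power of $2$. Then some $\binom kj$ is even. Taking $P=\{0,j\}$, we see that $\theta(x_1)$ involves a word of degree two in $x_1$. On the other hand, if $\eta\in M^G$, then $\eta(x_1)$ changes sign under $x_1\mapsto-x_1$, so all its words have odd degree in $x_1$. Thus $\theta$ does not lift to $M^G$.

Suppose that $c$ is a power of $2$. Then $-1\in G$ acts on $M$ as $-1$, so $M^G=0$, and any non-zero element of $(M/2M)^G$ will do. All the $\binom kj$ are odd. If $c\ge n+2$, we may take $|P|=3$ in \eqref{eq:coef}, and so $\theta\ne0$. If $c=n+1$, then $L_c^\Q$ contains $V_{(2,1,\dots,1)}=V^\Q\otimes\det$ by Theorem~\ref{Klyachko}. Hence there is $\eta\in M\setminus2M$ with $g\eta=\det(g)\eta$ for all $g\in G$. The image of $\eta$ in $M/2M$ is a non-zero invariant.
\end{proof}

\section{Constructing automorphisms of infinite order}\label{S:Inf}

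When $c\ge2n+2$, the degree $c-1$ is congruent modulo $2n$ to a smaller positive degree. The trace in that degree produces cocycles with values in $M$ that do not vanish on $I$.

\begin{Prop}\label{Infinite}
If $c\ge2n+2$, then $\Out(\Gamma)$ has an element of infinite order. If $c=2n+2$, then $K$ is not characteristic in $\Gamma$.
\end{Prop}

\begin{proof}
Put $k=c-1$ and $j=k-2n\ge1$. The Mal'cev completion of $N$ is the Lie algebra $\mathfrak l=L^\Q/\bigoplus_{i>c}L_i^\Q$ with the Campbell--Hausdorff multiplication, and automorphisms of $N$ extend uniquely to $\mathfrak l$ (see \cite[Chapter 6]{Seg}). So every $\s\in\Gamma$ can be written uniquely as
\[
\s=\exp(\delta_1(\s)+\dots+\delta_k(\s))\,\overline\s\qquad(\delta_i(\s)\in D_i^\Q),
\]
where the image $\overline\s\in G$ of $\s$ acts on $\mathfrak l$ as a graded automorphism. If $\s\in I_i$, then $\delta_l(\s)=0$ for $l<i$, and $\delta_i(\s)$ is the image of $\s$ in $D_i$. Put
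\[
\chi(\s)=\tr\delta_j(\s)\in S^jV^\Q.
\]
The trace is equivariant and vanishes on brackets. Hence the Campbell--Hausdorff formula gives $\chi(\s\rho)=\chi(\s)+\overline\s\chi(\rho)$. The cocycle $\chi$ vanishes on $M$, and by Lemma~\ref{Trace} it does not vanish on $I_j$.

The sequence $\mu=(j+2,3,2,\dots,2)$ of length $n$ is a partition of $c$. By Theorem~\ref{Klyachko}, $V_\mu$ occurs in $L_c^\Q$. As a $G$-module, $V_\mu$ is isomorphic to $V_{(j,1,0,\dots,0)}$, which is the complement of $S^{j+1}V^\Q$ in $S^jV^\Q\otimes V^\Q$. Projection onto this complement gives a non-zero, hence injective, $G$-homomorphism
\[
\psi:S^jV^\Q\to\Hom(V^\Q,L_c^\Q)=M^\Q
\]
such that $\psi(v^j)(v)=0$ for all $v\in V$.

The group $\Gamma$ is finitely generated, because $I$ and $G$ are. After multiplying $\psi$ by a positive integer, we may assume that the cocycle $z=\psi\chi$ maps a finite generating set of $\Gamma$ into $M$. Then it maps all of $\Gamma$ into $M$. As $z$ vanishes on $M$, the map $\Delta_z$ is an automorphism, and $\Delta_z^q=\Delta_{qz}$. We show that $\Delta_{qz}$ is not inner for any $q\ge1$.

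Let $j\ge2$, and suppose that $\Delta_{qz}$ is conjugation by $\rho$. Then $\rho M$ is central in $\Gamma/M=\Aut(N/N_c)$. By Proposition~\ref{Basic}\,(iv), applied to $N/N_c$, we have $\rho\in I_{c-2}$. Hence $\rho$ centralizes $I_2$. This is impossible, since $z$ does not vanish on $I_j\le I_2$.

Let $j=1$, that is, $c=2n+2$. We show that $\Delta_{qz}$ does not even preserve $K$. Otherwise
\[
qz(\tau_{x_1})=q(n-1)\psi(x_1)\in M\cap K=\ad L_k,
\]
so $\psi(x_1)=\ad a$ for some $a\in L_k^\Q$. Then $[a,x_1]=\psi(x_1)(x_1)=0$. The centralizer of $x_1$ in $T^\Q$ is $\Q[x_1]$, and $k\ge2$, so $a=0$. This contradicts the injectivity of $\psi$.
\end{proof}

\section{Collecting the cases}\label{S:End}

\begin{proof}[Proof of the Main Theorem]
If $n$ is infinite, then $\Aut(N)$ is complete by \cite{To:Main}, in agreement with (i) and (ii). Let $n$ be finite.

The isomorphism in (iii) is Corollary~\ref{OutH1}. The group is finite by Lemma~\ref{FiniteH1}. When $c\le2n$, it has no elements of odd prime order by \eqref{eq:torsion} and Proposition~\ref{NoInvariants}.

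We turn to (i). If $c>n$, then $\Gamma$ has an outer automorphism by Propositions~\ref{Exact}\,(i) and~\ref{OrderTwo}. Let $c\le n$. By Proposition~\ref{Basic}\,(iv), the centre of $\Gamma$ is $M^G$. It is trivial by Proposition~\ref{Degrees}, because $0<c-1<2n$. The group $H^1(G,M)$ is finite by Lemma~\ref{FiniteH1} and torsion-free by \eqref{eq:torsion} and Proposition~\ref{NoInvariants}, so it is zero. If $n\ge3$ and $(n,c)\ne(3,2)$, then $\Gamma$ is complete by Corollary~\ref{OutH1}. If $n=c=2$, then $M=K$ by Lemma~\ref{Ad}, so the last map in \eqref{eq:exact} is trivial and $\Gamma$ is again complete. If $(n,c)=(3,2)$, the centreless group $\Gamma$ is not complete by \cite{DFo2}, and so it has an outer automorphism.

It remains to prove (ii). The group $\Out(\Gamma)$ is infinite for $c\ge2n+2$ by Proposition~\ref{Infinite}, and for $(n,c)=(2,5)$ by Proposition~\ref{Exact}\,(i) and Lemma~\ref{FiniteH1}. In view of (iii), only the pairs $(3,2)$, $(2,2)$, $(2,3)$ and $(2,4)$ are left. For these, the irreducible summands of $M^\Q$ have dimensions
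\[
3\text{ and }6;\qquad 2;\qquad 1\text{ and }3;\qquad 2\text{ and }4,
\]
respectively. An element of $\Aut_G(M)$ acts on each summand as a scalar and preserves a lattice in it, so the scalar is $\pm1$. Hence $\Aut_G(M)$ is finite. By Lemma~\ref{FiniteH1} and \eqref{eq:exact}, $\Out(\Gamma)$ is finite as well.
\end{proof}

\end{document}
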